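\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\om}{\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Xo}{X^\omega}
\newcommand{\M}{\mathcal{M}}
\newcommand{\KO}{\mathcal{O}}
\newcommand{\co}{2^{\aleph_0}}
\newcommand{\Sa}{\Sigma^1_1}
\newcommand{\Pa}{\Pi^1_1}
\newcommand{\Da}{\Delta^1_1}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Amb}{\mathrm{Amb}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\Hard}{\mathrm{Hard}}
\newcommand{\Inh}{\mathrm{Inh}}
\newcommand{\HYP}{\mathrm{HYP}}

\begin{document}

\title{The Exact Ambiguity of $\om$-Languages of Turing Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The recursive $\om$-languages are those accepted by B\"uchi Turing machines. Finkel proved that either such a language is unambiguous, or each machine accepting it has $\co$ accepting runs on infinitely many words. We replace this dichotomy by a complete description. We determine which functions count the accepting runs of a machine and, for each language, all the possible sets of ambiguous words and their least cardinality. This characterizes the languages with the maximum degree of ambiguity. Answering a question of Finkel, we show in ZFC that they include the complement of a single word, accepted by a real-time $1$-counter automaton. We also obtain a ${\bf\Pi}^0_2$ language such that every machine accepting it has $\co$ accepting runs on \emph{every} accepted word, and we prove that this Borel class is optimal.
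\end{abstract}

\section{Introduction}

Non-deterministic Turing machines reading infinite words with a B\"uchi condition accept exactly the effective analytic sets, also called recursive $\om$-languages \cite{CG,Sta97,Sta99}. These machines cannot be determinized, and so one may ask how many accepting runs are needed to accept a given language. For countable transition systems, Arnold showed that one run per word suffices precisely for the Borel sets \cite{Arn}. For pushdown automata, degrees of ambiguity were introduced by Finkel \cite{Fin03} and related to topological complexity by Finkel and Simonnet \cite{FS}.

The case of Turing machines was studied by Finkel in \cite{Fin14}. He identified the unambiguous languages with the $\Da$-sets, and proved a dichotomy: a machine accepting any other language has $\co$ accepting runs on infinitely many words. A language has the \emph{maximum degree of ambiguity} if each machine accepting it has $\co$ such words. Finkel showed that non-Borel recursive $\om$-languages have this property. Under the hypothesis $\om_1^{\bf L}<\om_1$ he also found an example in the Borel class ${\bf\Pi}^0_2$, and he asked whether there is one in every model of ZFC.

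In this paper we determine exactly how ambiguous a machine for a given language can be. We first prove that a function $f$ with values in $\N\cup\{\aleph_0,\co\}$ counts the accepting runs of some B\"uchi Turing machine if and only if the relation ``$f(x)=\kappa$'', for $\kappa\le\aleph_0$, is $\Pa$ (Theorem \ref{count}). This follows from a stronger result, in which the space of accepting runs is prescribed up to homeomorphism (Theorem \ref{real}).

We infer that the sets of ambiguous words of the machines accepting $L$ are exactly the sets $L\setminus P$, where $P$ is a $\Pa$-subset of $L$. The least possible number of words with $\co$ accepting runs equals the least cardinality of $L\setminus B$, where $B$ is a $\Da$-subset of $L$ (Theorem \ref{tri}). The dichotomy thus becomes a trichotomy with matching upper and lower bounds. It gives a positive answer to Finkel's question: the maximum degree is attained by an open $1$-counter language which omits just one word, and in the Wadge degree of every recursive $\om$-language which is not clopen.

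We then consider the words which are ambiguous for all the machines accepting $L$ at once. They contain a perfect set whenever $L$ is not Borel. The strongest conceivable ambiguity also occurs: there is a co-countable language such that every machine accepting it has $\co$ accepting runs on each of its words. We find the largest language with this property, and we show that no non-empty ${\bf\Sigma}^0_2$-set has it (Theorem \ref{total}). All these results are proved in ZFC.

The closest earlier work on counting functions belongs to classical descriptive set theory. Saint Raymond constructed complete pairs of co-analytic sets \cite{SR}, and Komisarski, Michalewski and Milewski used his theorem to characterize the cardinalities of the fibres of Borel maps \cite{KMM}. Theorem \ref{count} is an effective counterpart of their result. The classical statements allow an arbitrary oracle, and with an oracle every Borel set is unambiguous, so they do not apply to the questions above. Our construction rests on the usual comparison of the ranks of two trees.

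Section 2 collects the notions and classical theorems that we need. Ambiguity functions are characterized in Section 3, the maximum degree of ambiguity in Section 4, and total ambiguity in Section 5. We end with some remarks in Section 6.

\section{Reminder of notions and classical results}

Throughout, $X$ is a finite alphabet containing $0$ and $1$, and $\Xo$ has the Cantor topology. The empty word is $\varepsilon$, and $x[n]$ is the prefix of length $n$ of $x$. A \emph{tree} is a prefix-closed subset $T$ of $\N^\star$. Its set of infinite branches is $[T]\subseteq\N^\om$, and $T$ is \emph{well-founded} if $[T]=\emptyset$. The section of a relation $C$ at $x$ is written $C_x$. Boldface symbols denote Borel classes and lightface symbols denote effective classes.

We use the B\"uchi Turing machines of \cite{Fin14}. Such a machine $\M$ is non-deterministic and starts with an $\om$-word $x$ on its tape. A run is \emph{accepting} if it visits every cell and enters a final state infinitely often. We identify a run with its sequence of transitions, which is an $\om$-word over a finite alphabet. The set of accepting runs on $x$ is denoted $\Acc_\M(x)$, and the relation ``$r\in\Acc_\M(x)$'' is $\Pi^0_2$. The languages $L(\M)=\{x\mid\Acc_\M(x)\ne\emptyset\}$ are called \emph{recursive}; they are exactly the $\Sa$-sets \cite{Sta99}.

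We write $y\in\Da(x)$ when $y$ is hyperarithmetical in $x$, and $\HYP$ for the countable set of hyperarithmetical $\om$-words. A word $y$ is a \emph{$\Pa$-singleton} if $\{y\}$ is a $\Pa$-set. Besides the usual closure properties of $\Sa$ and $\Pa$, we use the following facts, for which we refer to \cite{Mos,Rog,Sac}.

\begin{enumerate}
\item[(F1)] For each $\Pa$-set $P$ there are non-empty trees $T(p)$, recursive uniformly in $p$, such that $p\in P$ iff $T(p)$ is well-founded. In each of our spaces, the $\Pa$-sets are the sections $U_e$, $e\in\N$, of a single \emph{universal} $\Pa$-set $U$.
\item[(F2)] (Kleene) The class $\Pa$ is closed under the quantifier $\exists y\in\Da(x)$. In particular the relation $y\in\Da(x)$ and the set $\HYP$ are $\Pa$.
\item[(F3)] (Harrison) A $\Sa(x)$-set with a member outside $\Da(x)$ has a non-empty perfect subset, and hence has cardinality $\co$.
\item[(F4)] (Separation) If $A\subseteq P$, with $A$ in $\Sa$ and $P$ in $\Pa$, then $A\subseteq C\subseteq P$ for some $\Da$-set $C$.
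\item[(F5)] (Uniformization) Every $\Pa$-relation contains the graph of a partial function which has the same domain and whose graph is $\Pa$.
\item[(F6)] Kleene's $\Pa$-complete set $\KO\subseteq\N$, viewed as a word of $\{0,1\}^\om$, is a $\Pa$-singleton outside $\HYP$. If $V\subseteq\N$ is $\Pa$ and not $\Da$, then $\KO\in\Da(V)$ (Spector).
\end{enumerate}

\begin{defi}
The \emph{ambiguity function} of $\M$ is $f_\M(x)=|\Acc_\M(x)|$. By (F3) its values lie in $\mathbb K=\N\cup\{\aleph_0,\co\}$. We set
\begin{align*}
\Amb(\M)&=\{x\mid f_\M(x)\ge2\},\\
\Cont(\M)&=\{x\mid f_\M(x)=\co\},\\
\Hard(\M)&=\{x\in L(\M)\mid\text{no accepting run on $x$ is in }\Da(x)\}.
\end{align*}
A recursive $\om$-language $L$ is \emph{unambiguous} if $\Amb(\M)=\emptyset$ for some $\M$ accepting $L$. It has the \emph{maximum degree of ambiguity}, or belongs to Max-Amb, if $|\Cont(\M)|=\co$ for every $\M$ accepting $L$.
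\end{defi}

The last two notions come from \cite{Fin14}. By (F3) we always have
\[\Hard(\M)\subseteq\Cont(\M)\subseteq\Amb(\M).\]
Our lower bounds will hold for the smallest of these sets, and our upper bounds for the largest.

\section{Ambiguity functions of B\"uchi Turing machines}

We begin with a standard simulation, in which we keep track of the runs.

\begin{lem}\label{machine}
Let $C\subseteq\Xo\times\N^\om$ be a $\Pi^0_1$-set. There is a B\"uchi Turing machine $\M$ such that, for every $x$, there is a homeomorphism from $\Acc_\M(x)$ onto $C_x$ which sends each run $r$ to a sequence recursive in $r$.
\end{lem}

\begin{proof}
Choose a recursive predicate $V$ such that $(x,y)\in C$ iff $V(x[n],y[n])$ holds for all $n\ge1$. The machine keeps its input on one track and works in stages. At stage $n$ it visits the $n$th cell. It then guesses the next term of a sequence $y$ in unary, choosing repeatedly between adding a stroke and stopping. These are its only non-deterministic choices. Finally it tests $V(x[n],y[n])$. It blocks if the test fails, and otherwise passes once through its final state and starts stage $n+1$.

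A run is accepting iff it completes every stage. So the map sending a run to the guessed sequence is a bijection from $\Acc_\M(x)$ onto $C_x$. For fixed $x$, the first $n$ stages and $y[n]$ determine each other, and $y[n]$ can be read effectively from the run.
\end{proof}

The main task is to check the value of a partial function with a $\Pa$ graph by means of exactly one guess. We do so by comparing trees. For $E\subseteq\N$, let $m(E)=0$ if $E$ is empty, and $m(E)=1+\min E$ otherwise.

\begin{defi}
Let $S$ and $T$ be non-empty trees. A \emph{certificate} for $(S,T)$ is a pair of functions $u,v:\N^\star\times\N^\star\to\N$, vanishing outside $S\times T$, such that $u(\varepsilon,\varepsilon)=0$ and, for all $(s,t)\in S\times T$,
\begin{align}
u(s,t)&=m(\{i\mid si\in S\text{ and }v(si,t)=0\}),\label{equ}\\
v(s,t)&=m(\{j\mid tj\in T\text{ and }u(s,tj)=0\}).\label{eqv}
\end{align}
\end{defi}

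An equation $p=m(E)$ is a universal statement about $E$ if $p=0$, and a bounded one otherwise. Being a certificate is therefore a $\Pi^0_1$ property of $(S,T,u,v)$.

\begin{lem}\label{cert}
Let $S$ and $T$ be non-empty trees.
\begin{enumerate}
\item If $[T]\ne\emptyset$, then $(S,T)$ has a certificate.
\item If $[S]\ne\emptyset$ and $[T]=\emptyset$, then $(S,T)$ has no certificate.
\item If $[S]=\emptyset$, then $(S,T)$ has at most one certificate.
\end{enumerate}
\end{lem}

\begin{proof}
1. Consider the monotone operator on subsets of $S\times T$ given by
\[\Psi(Z)=\{(s,t)\in S\times T\mid\forall i\,[si\in S\Rightarrow\exists j\ (si,tj)\in Z]\}.\]
If $b\in[T]$, the set $Z_0=\{(s,b[|s|])\mid s\in S\}$ satisfies $Z_0\subseteq\Psi(Z_0)$. Hence the greatest fixed point $Z$ of $\Psi$ contains $(\varepsilon,\varepsilon)$. On $S\times T$ put $v(s,t)=m(\{j\mid(s,tj)\in Z\})$, and define $u$ by (\ref{equ}). For $(s,t)\in S\times T$ we then have $u(s,t)=0$ iff $(s,t)\in\Psi(Z)=Z$. This gives (\ref{eqv}) and $u(\varepsilon,\varepsilon)=0$.

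2. Suppose that $(u,v)$ is a certificate. If $(s,t)\in S\times T$, $u(s,t)=0$ and $si\in S$, then $v(si,t)\ne0$, so there is $j$ with $tj\in T$ and $u(si,tj)=0$. Starting from $(\varepsilon,\varepsilon)$ and following a branch of $S$, we obtain a branch of $T$.

3. By (\ref{eqv}), $u(s,\cdot)$ determines $v(s,\cdot)$. By (\ref{equ}), the functions $v(si,\cdot)$ with $si\in S$ determine $u(s,\cdot)$. Uniqueness follows by induction on the well-founded tree $S$.
\end{proof}

\begin{lem}\label{ext}
Let $g$ be a partial function from $\Xo\times\N$ to $\N$ with a $\Pa$ graph. There is a $\Pi^0_1$-set $C\subseteq\Xo\times\N^\om\times\N^\om$ such that, for every $x$:
\begin{enumerate}
\item a sequence $a\in\N^\om$ extends $g(x,\cdot)$ iff $(x,a,w)\in C$ for some $w$;
\item if $g(x,\cdot)$ is total, then $C_x$ has exactly one element.
\end{enumerate}
\end{lem}

\begin{proof}
By (F1), take non-empty trees $T(x,n,k)$, recursive uniformly in $(x,n,k)$, such that $T(x,n,k)$ is well-founded iff $g(x,n)=k$. Through a recursive bijection, regard each $w\in\N^\om$ as a family $(w_{n,k})_{n,k\in\N}$ of pairs of functions from $\N^\star\times\N^\star$ to $\N$. Put $(x,a,w)$ in $C$ iff, for every $n$, the pair $w_{n,a(n)}$ is identically zero and
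\[w_{n,k}\text{ is a certificate for }\bigl(T(x,n,a(n)),\,T(x,n,k)\bigr)\quad\text{for all }k\ne a(n).\]
This is a $\Pi^0_1$ condition.

If $a$ extends $g(x,\cdot)$, every tree $T(x,n,k)$ with $k\ne a(n)$ has a branch. The required certificates then exist by Lemma \ref{cert}(1). If $a$ does not extend $g(x,\cdot)$, there are $n$ and $k\ne a(n)$ with $g(x,n)=k$. Then $T(x,n,a(n))$ has a branch and $T(x,n,k)$ has none, so there is no suitable $w$ by Lemma \ref{cert}(2).

Finally, if $g(x,\cdot)$ is total, it has a single extension $a$, and all the trees $T(x,n,a(n))$ are well-founded. So $w$ is unique by Lemma \ref{cert}(3).
\end{proof}

We can now prescribe the spaces of accepting runs on any $\Pa$-set, while making all other words hard.

\begin{thm}\label{real}
Let $Q\subseteq\Xo$ be a $\Pa$-set, and let $(T_x)_{x\in Q}$ be a family of trees such that both relations ``$x\in Q$ and $s\in T_x$'' and ``$x\in Q$ and $s\notin T_x$'' are $\Pa$. There is a B\"uchi Turing machine $\M$ such that
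\begin{enumerate}
\item $\Acc_\M(x)$ is homeomorphic to $[T_x]$ for every $x\in Q$;
\item $x\in\Hard(\M)$ for every $x\notin Q$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(s_n)_{n\in\N}$ be a recursive enumeration of $\N^\star$, and let $U$ be universal for the $\Pa$-subsets of $\Xo\times\N^2$. Writing $\chi_x$ for the characteristic function of $T_x$, define a $\Pa$-set $H\subseteq\Xo\times\N^2$ by
\begin{align*}
(x,2n,k)\in H&\iff x\in Q\text{ and }k=\chi_x(s_n),\\
(x,2e+1,k)\in H&\iff x\in Q\text{ or }[\,k\ge1\text{ and }(x,2e+1,k-1)\in U_e\,].
\end{align*}
Uniformize $H$ in the last variable by a partial function $g$, and let $C$ be given by Lemma \ref{ext}. The set
\[D=\{(x,a,w,b)\mid(x,a,w)\in C\text{ and }a(2n)=1\text{ whenever $s_n$ is a prefix of }b\}\]
is $\Pi^0_1$. We identify $(\N^\om)^3$ with $\N^\om$ and apply Lemma \ref{machine} to $D$, obtaining $\M$.

If $x\in Q$, then $g(x,\cdot)$ is total. So $C_x$ consists of one pair $(a,w)$, and $a(2n)=\chi_x(s_n)$ for all $n$. Thus $D_x=\{(a,w)\}\times[T_x]$, which proves item 1.

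Let now $x\notin Q$. Then $g(x,\cdot)$ is undefined at even numbers, so it has an extension $a$ with $a(2n)=1$ for all $n$. Hence $D_x\ne\emptyset$, and $x$ is accepted. On the other hand, let $a\in\N^\om$ be any sequence in $\Da(x)$. Its graph is $\{(n,k)\mid(x,n,k)\in U_e\}$ for some $e$. By the definition of $H$,
\[g(x,2e+1)=a(2e+1)+1,\]
so $a$ does not extend $g(x,\cdot)$. Every accepting run on $x$ computes an extension of $g(x,\cdot)$, and therefore no such run is in $\Da(x)$.
\end{proof}

This yields the characterization of ambiguity functions. Its ``only if'' part is the usual effective form of classical theorems of Lusin and of Mazurkiewicz and Sierpi\'nski.

\begin{thm}\label{count}
A function $f:\Xo\to\mathbb K$ is the ambiguity function of a B\"uchi Turing machine if and only if the sets
\[\{(x,k)\in\Xo\times\N\mid f(x)=k\}\quad\text{and}\quad\{x\in\Xo\mid f(x)=\aleph_0\}\]
are $\Pa$. The machine $\M$ can then be chosen so that $\Hard(\M)=\Cont(\M)$.
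\end{thm}

\begin{proof}
Let $\M$ be a machine. Let $A(x,k)$ say that there are at least $k$ accepting runs on $x$, and let $A'(x,k)$ say that there are at least $k$ of them in $\Da(x)$. Coding $k$ runs by one sequence, we see that $A$ is $\Sa$ and, by (F2), that $A'$ is $\Pa$. By (F3),
\begin{align*}
f_\M(x)=k&\iff A'(x,k)\text{ and not }A(x,k+1),\\
f_\M(x)=\aleph_0&\iff\forall k\,A'(x,k)\text{ and }\forall r\,[r\in\Acc_\M(x)\Rightarrow r\in\Da(x)].
\end{align*}
Both conditions are $\Pa$.

Conversely, let $f$ satisfy the condition, and put $Q=\{x\mid f(x)\le\aleph_0\}$. For $x\in Q$, the tree
\[T_x=\{\varepsilon\}\cup\{i0^n\mid i<f(x),\ n\in\N\}\]
has exactly $f(x)$ branches. Membership in $T_x$ is decided recursively from the value $f(x)$. Quantifying existentially over this value shows that the hypotheses of Theorem \ref{real} hold. The resulting machine has $f(x)$ accepting runs on each $x\in Q$. Every other word is in $\Hard(\M)$, and so has $\co$ accepting runs.
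\end{proof}

For a hard word we know more than the cardinality of the set of accepting runs.

\begin{prop}\label{baire}
If $x\in\Hard(\M)$, then $\Acc_\M(x)$ is homeomorphic to $\N^\om$.
\end{prop}

\begin{proof}
The space $\Acc_\M(x)$ is non-empty, Polish and zero-dimensional. By the Alexandrov--Urysohn Theorem \cite[7.7]{Kec}, it suffices to show that its compact subsets have empty interior. Otherwise, its intersection $K$ with some cylinder is non-empty and compact. Write $K=\bigcap_n\bigcup_jV_{n,j}$, where the double sequence of clopen sets $V_{n,j}$ is recursive in $x$. For each $n$ there is $k$ with $K\subseteq\bigcup_{j\le k}V_{n,j}$, and this relation between $n$ and $k$ is $\Pa(x)$. Uniformization gives a total function $n\mapsto k(n)$ with a $\Pa(x)$ graph, which is therefore in $\Da(x)$. Now $K=\bigcap_n\bigcup_{j\le k(n)}V_{n,j}$. The lexicographically least element of $K$ is thus arithmetical in $(x,k)$, contradicting $x\in\Hard(\M)$.
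\end{proof}

\section{Recursive $\om$-languages of maximum ambiguity}

We now fix the language and let the machine vary.

\begin{thm}\label{sets}
Let $L\subseteq\Xo$ be a recursive $\om$-language and let $D\subseteq L$. The following are equivalent.
\begin{enumerate}
\item The set $L\setminus D$ is $\Pa$.
\item For some $\M$ accepting $L$, we have $D=\Hard(\M)=\Cont(\M)=\Amb(\M)$.
\item For some $\M$ accepting $L$, the set $D$ is one of $\Hard(\M)$, $\Cont(\M)$, $\Amb(\M)$.
\end{enumerate}
\end{thm}

\begin{proof}
To get 2 from 1, apply Theorem \ref{count} to the function equal to $0$ outside $L$, to $1$ on $L\setminus D$, and to $\co$ on $D$. Clearly 2 implies 3. Finally, if $\M$ accepts $L$, then $L\setminus\Hard(\M)$ is $\Pa$ by (F2), while $L\setminus\Cont(\M)$ and $L\setminus\Amb(\M)$ are $\Pa$ by Theorem \ref{count}.
\end{proof}

For a recursive $\om$-language $L$, put
\[d(L)=\min\{\,|L\setminus B|\ \mid\ B\subseteq L\text{ and $B$ is a $\Da$-set}\,\}.\]
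The next result is the exact form of the dichotomy in \cite[Theorem 4.4]{Fin14}. As in that paper, the lower bound is obtained by removing a $\Da$-set of exceptional words.

\begin{thm}\label{tri}
Let $L$ be a recursive $\om$-language. Every machine $\M$ accepting $L$ satisfies $|\Hard(\M)|\ge d(L)$, and some machine $\M$ accepting $L$ satisfies $|\Amb(\M)|=d(L)$. Exactly one of the following cases occurs.
\begin{enumerate}
\item $d(L)=0$, and $L$ is unambiguous.
\item $d(L)=\aleph_0$. Every machine accepting $L$ has $\co$ accepting runs on infinitely many words, and some machine accepting $L$ has only countably many ambiguous words.
\item $d(L)=\co$, and $L$ belongs to {\rm Max-Amb}.
\end{enumerate}
In particular, $L$ belongs to {\rm Max-Amb} iff it is not the union of a $\Da$-set and a countable set.
\end{thm}

\begin{proof}
Let $\M$ accept $L$, and put $D=\Hard(\M)$ and $P=L\setminus D$. Then $P$ is $\Pa$, so $D=L\setminus P$ is $\Sa$. If $D$ is uncountable, then $|D|=\co\ge d(L)$ by (F3).

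If $D$ is countable, then $D\subseteq\HYP$ by (F3). In this case there is a $\Da$-set $C\supseteq D$ with $|C|=|D|$. Indeed, we take $C=D$ if $D$ is finite, and otherwise we use (F2) and (F4) to get $D\subseteq C\subseteq\HYP$. The set
\[B=L\setminus C=P\setminus C\]
is $\Sa$ by the first expression and $\Pa$ by the second. Since $L\setminus B\subseteq C$, we get $d(L)\le|D|$.

For the upper bound, take a set $B$ which attains the minimum $d(L)$, and apply Theorem \ref{sets} to $L\setminus B$. This last set is $\Sa$. By (F3), it has cardinality $\co$ or is contained in $\HYP$. If it is finite, it is $\Da$; then so is $L$, and $d(L)=0$. Hence $d(L)$ is $0$, $\aleph_0$ or $\co$, and the three cases follow from the two bounds.
\end{proof}

The language $\{0^n1^\om\mid n\notin\KO\}$ falls under the second case. We now show that the third case occurs at the first level of the Borel hierarchy. This removes the hypothesis $\om_1^{\bf L}<\om_1$ from \cite[Theorem 4.12]{Fin14}, and answers the question at the end of that paper.

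We need the following simulation result of Finkel \cite{Fin06}, in the form given in \cite[Section 3]{Fin09}. There are a finite alphabet $\Omega$ and a recursive injection $h:\{0,1\}^\om\to\Omega^\om$, which inserts a fixed recursive sequence of padding blocks around the letters of its argument, with this property: for every $\Pa$-set $P\subseteq\{0,1\}^\om$, the language $\Omega^\om\setminus h(P)$ is accepted by a real-time $1$-counter B\"uchi automaton. In the notation of \cite{Fin09}, $h=\phi_K\circ h_K\circ\theta_S$.

\begin{thm}\label{open}
Every co-countable recursive $\om$-language which omits a non-hyperarithmetical word belongs to {\rm Max-Amb}. In particular, there is a real-time $1$-counter B\"uchi automaton which rejects exactly one $\om$-word, and whose language, an open set, belongs to {\rm Max-Amb}.
\end{thm}

\begin{proof}
Let $L$ be such a language, and let $z\notin L\cup\HYP$. If $L$ is not in Max-Amb, it has a $\Da$-subset $B$ with $L\setminus B$ countable. The complement of $B$ is then a countable $\Sa$-set containing $z$, which contradicts (F3).

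For the second assertion take $\Omega^\om\setminus\{h(\KO)\}$. By (F6) it is accepted by a real-time $1$-counter B\"uchi automaton. The word $h(\KO)$ computes $\KO$, so it is not hyperarithmetical.
\end{proof}

\begin{rem}
For $1$-counter automata, ``open'' cannot be replaced by ``closed''. The set of prefixes of a context-free $\om$-language is recursive, so a closed language of this kind is $\Pi^0_1$, and hence unambiguous for Turing machines. We also mention that the complement of a $\Pa$-singleton was used by Kanovei, for another purpose, in the study of effective $\sigma$-compactness \cite{Kan}.
\end{rem}

Two languages are \emph{Wadge equivalent} if each is the inverse image of the other under a continuous map. Clopen languages are unambiguous. Up to Wadge equivalence, this is the only restriction on Max-Amb.

\begin{prop}
Every recursive $\om$-language $L\subseteq\Xo$ which is not clopen is Wadge equivalent to a language in {\rm Max-Amb}.
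\end{prop}

\begin{proof}
The open set $E_0=\Xo\setminus\{\KO\}$ is in Max-Amb. So is the closed $\Sa$-set
\[E_1=\{0^\om\}\cup\bigcup_{n\notin\KO}0^n1\Xo.\]
Indeed, suppose that $B\subseteq E_1$ is $\Da$ and that $E_1\setminus B$ is countable. By (F3), $n\notin\KO$ iff $0^n1\Xo\subseteq B\cup\HYP$. This condition is $\Pa$, which is impossible since $\KO$ is not $\Da$.

Suppose that $L$ is not closed, and let $x_n\in L$ converge to $x\notin L$. Every open set $E$ reduces continuously to $L$: send $y\notin E$ to $x$, and send $y\in E$ to $x_n$, where $n$ is least with $y[n]\Xo\subseteq E$. Dually, if $L$ is not open, every closed set reduces to $L$. So some $E_i$ reduces to $L$, and $L'=0L\cup1E_i$ is Wadge equivalent to $L$. If $L'$ were the union of a $\Da$-set and a countable set, so would be $E_i$. Thus $L'$ is in Max-Amb by Theorem \ref{tri}.
\end{proof}

\section{Totally ambiguous recursive $\om$-languages}

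So far the ambiguous words were allowed to depend on the machine. We now ask for words which are ambiguous for all machines.

\begin{defi}
Let $L$ be a recursive $\om$-language. A word is \emph{inherently ambiguous in} $L$ if it belongs to $\Amb(\M)$ for every $\M$ accepting $L$. The set of these words is $\Inh(L)$. The language $L$ is \emph{totally ambiguous} if $\Inh(L)=L$.
\end{defi}

\begin{thm}\label{inh}
For every recursive $\om$-language $L$,
\[\Inh(L)=\bigcap_{L(\M)=L}\Hard(\M)=L\setminus\bigcup\{P\subseteq L\mid P\text{ is a $\Pa$-set}\}.\]
If $L$ is not Borel, then $\Inh(L)$ is analytic and not Borel, and it contains a non-empty perfect set.
\end{thm}

\begin{proof}
The equalities follow from Theorem \ref{sets}. There are countably many $\Pa$-sets, so the displayed union is co-analytic and $\Inh(L)$ is analytic. If $\Inh(L)$ is Borel, then $L$ is co-analytic as well as analytic, and hence Borel. Finally, an uncountable analytic set has a non-empty perfect subset.
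\end{proof}

Thus in \cite[Theorem 4.2]{Fin14}, which says that non-Borel languages are in Max-Amb, a single perfect set of words serves for all machines.

We next determine the totally ambiguous languages. The construction is analogous to Post's construction of a simple set, and uses the classical observation that the $\Pa$-singletons form a $\Pa$-set.

\begin{thm}\label{total}
Let $L_\infty$ be the set of words of $\Xo$ which are not $\Pa$-singletons.
\begin{enumerate}
\item $L_\infty$ is a recursive $\om$-language. It is co-countable, and so it is a ${\bf\Pi}^0_2$-set.
\item A recursive $\om$-language $L\subseteq\Xo$ is totally ambiguous iff $L\subseteq L_\infty$. In that case, for every machine $\M$ accepting $L$ and every $x\in L$, the space $\Acc_\M(x)$ is homeomorphic to $\N^\om$ and has no member in $\Da(x)$.
\item No non-empty totally ambiguous language is a ${\bf\Sigma}^0_2$-set.
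\end{enumerate}
\end{thm}

\begin{proof}
1. Let $U\subseteq\N\times\Xo$ be universal, and let $U^*$ uniformize it as in (F5). Each non-empty section $U^*_e$ consists of one $\Pa$-singleton. Conversely, if $U_e=\{y\}$ then $U^*_e=\{y\}$. The complement of $L_\infty$ is therefore the countable $\Pa$-set $\{y\mid\exists e\ (e,y)\in U^*\}$.

2. By Theorem \ref{inh}, $L$ is totally ambiguous iff it has no non-empty $\Pa$-subset. Every non-empty $U_e$ contains a $\Pa$-singleton, namely the element of $U^*_e$. So the condition is equivalent to $L\subseteq L_\infty$. The last assertion follows from Theorem \ref{inh} and Proposition \ref{baire}.

3. Let $L=\bigcup_nF_n$ be a non-empty $\Sa$-set, where each $F_n$ is closed. We show that $L$ contains a $\Pa$-singleton. The Gandy--Harrington topology, whose basic open sets are the $\Sa$-sets, refines the Cantor topology and satisfies the Baire Category Theorem \cite{HKL}. Since $L$ is open in this topology, some $F_n$ contains a non-empty $\Sa$-set $A$. The closure of $A$ in the Cantor topology is then contained in $L$. Let $z$ be the lexicographically least element of this closure, and put
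\[V=\{s\in X^\star\mid\forall x\in A\ \ s<_{\rm lex}x[|s|]\}=\{s\in X^\star\mid s<_{\rm lex}z[|s|]\}.\]
The first expression shows that $V$ is $\Pa$, and the second that $V$ and $z$ compute each other.

If $V$ is $\Da$, then $z\in\HYP$ and $z$ is a $\Pa$-singleton. Otherwise $\KO\in\Da(z)$ by (F6). Moreover $V$ is recursive in $\KO$, so $z=\Phi(\KO)$ for some Turing functional $\Phi$. Hence
\[y=z\iff\exists Y\in\Da(y)\ [\,Y=\KO\text{ and }y=\Phi(Y)\,].\]
By (F2) and (F6) this is a $\Pa$ condition, as required.
\end{proof}

A non-empty closed language cannot be totally ambiguous, but it can be so up to a null set. We use the uniform probability measure on $\Xo$.

\begin{prop}
There are closed recursive $\om$-languages $L$, of measure arbitrarily close to $1$, such that $L\setminus\Inh(L)$ is a null set.
\end{prop}

\begin{proof}
Let $U^*$ be as above and fix $k\ge2$. Let $L$ be the complement of the union of the cylinders $y[e+k]\Xo$, taken over all $(e,y)\in U^*$ with $y\in\HYP$. This union is open, it is $\Pa$ by (F2), it contains $\HYP$, and its measure is at most $2^{1-k}$. By the Sacks--Tanaka Theorem \cite[Chapter IV]{Sac}, every $\Pa$-set of positive measure meets $\HYP$. So all the $\Pa$-subsets of $L$ are null, and Theorem \ref{inh} applies.
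\end{proof}

Finally we show that the trichotomy of Theorem \ref{tri} has no analogue for $\Inh(L)$: every cardinality which an analytic set can have does occur. We use Martin's theorem \cite{Mar}, by which every uncountable $\Da$-set has a member $y$ with $\KO\in\Da(y)$.

\begin{prop}
For every $\kappa\in\mathbb K$ there is a Borel language in {\rm Max-Amb} with exactly $\kappa$ inherently ambiguous words.
\end{prop}

\begin{proof}
For $\kappa=\co$ take $L_\infty$. For $\kappa=0$ take $\Xo\setminus\{\KO\}$, which is a union of cylinders, and apply Theorems \ref{open} and \ref{inh}.

Consider now $\kappa=1$. Gandy's Basis Theorem \cite[Chapter III]{Sac}, applied to the $\Sa$-set $\Xo\setminus\HYP$, gives a word $z\notin\HYP$ which is recursive in $\KO$ and satisfies $\om_1^z=\om_1^{\rm CK}$. In particular $\KO\notin\Da(z)$. Write $z=\Phi(\KO)$, and consider the $\Pa$-relation between $e$ and $y$ given by
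\[y\in U_e\quad\text{and}\quad\exists Y\in\Da(y)\ [\,Y=\KO\text{ and }y[e]=\Phi(Y)[e]\,].\]
Uniformize it by a partial function $e\mapsto y_e$. The range $P$ of this function is a countable $\Pa$-set, disjoint from $\HYP\cup\{z\}$. Put $L=\Xo\setminus P$. Since $y_e[e]=z[e]$, the set $P\cup\{z\}$ is closed. Every word of $L\setminus\{z\}$ thus lies in a cylinder contained in $L$, and $\Inh(L)\subseteq\{z\}$.

Suppose that $z\in U_e$, and represent $U_e$ by trees $T(y)$ as in (F1). The rank $\alpha$ of $T(z)$ is less than $\om_1^z=\om_1^{\rm CK}$. Hence
\[\{y\mid y[e]=z[e]\text{ and $T(y)$ is well-founded of rank at most }\alpha\}\]
is a $\Da$-subset of $U_e$. It contains $z$, so it is uncountable by (F3). By Martin's theorem $y_e$ is defined, and therefore $U_e\not\subseteq L$. This proves that $\Inh(L)=\{z\}$. It also shows that $P\ne\emptyset$, so $L$ is in Max-Amb by Theorem \ref{open}.

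For $2\le\kappa\le\aleph_0$ take $\bigcup_{i<\kappa}0^i1L$. By Theorem \ref{tri} this language is in Max-Amb. By Theorem \ref{inh} its inherently ambiguous words are the words $0^i1z$ with $i<\kappa$.
\end{proof}

\section{Concluding remarks}

The ambiguity of a recursive $\om$-language is governed by its effective subsets. Its $\Pa$-subsets are exactly the sets on which it can be accepted with a unique run, and its $\Da$-subsets determine how few ambiguous words a machine can have. The maximum degree of ambiguity appears already among open sets and closed sets, whereas total ambiguity first appears in the class ${\bf\Pi}^0_2$.

We have determined the Wadge degrees which meet Max-Amb. For total ambiguity, Theorem \ref{total} gives the optimal Borel class, but we leave open the finer question of which Wadge degrees contain a totally ambiguous language.

\end{document}
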